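# The Borel Reconstruction Chamber of the Thermal OPE at All Momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large frequency and fixed $\chi=k/\omega$, the thermal OPE of a holographic two-point function is a divergent series. Grassi and Jia argued that its Borel sum is the full retarded correlator in a wedge of complex frequencies, for real timelike $\chi$, even $d$ and non-integer $\Delta-d/2$. We determine the entire reconstruction chamber of the black brane, for every complex $\chi$, every $d\ge3$ and every $\Delta>d/2$. We prove that reconstruction holds inside it and fails outside it. The chamber is non-empty exactly when $\chi^2\notin[1,\infty)$, and its walls are given by an incomplete beta function. At real spacelike momenta it pinches off, but the exact correlator is still a limit of convergent Borel sums. For spherical and charged black holes we find the sharp threshold for reconstruction at real $\chi^2$.

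## I. Introduction and Summary

The operator product expansion (OPE) fixes the high-energy behavior of thermal correlators order by order in inverse momentum [1–3]. In holographic theories the coefficients follow from the wave equation near the AdS boundary [4,5], while the correlator also depends on a condition at the horizon [6]. For which momenta does the series nevertheless determine the correlator?

At zero momentum, Refs. [5,7] identified a Borel sum of the series with a bulk solution that is regular at a complex horizon. Ref. [8] related the range of validity of Borel summation to analyticity in real time. Resummation at fixed spatial momentum is studied in [9,10]. At fixed $\chi$, exact WKB connection formulae were developed in [11,12], mainly for timelike momenta.

The closest result is that of Grassi and Jia [13]. For the black brane they find reconstruction when $0\le\chi<1$ and $|\arg\omega-\pi/2|<\pi/d$, with an analogous wedge for spherical black holes. They assume even $d$ and $\nu=\Delta-d/2\notin\mathbb Z$. Their derivation uses inspection of Stokes graphs and a boundary connection formula whose proof is deferred. They leave complex $\chi$ open and give no reconstruction at spacelike momenta.

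We obtain four results, for all $d\ge3$ and $\nu>0$.

1. Whenever the Stokes trajectory from the boundary ends on a horizon, the Borel sum is the response function of that horizon. This proves the picture of [5,7] at general momentum.
2. For the black brane we give a necessary and sufficient condition for reconstruction at every complex $\chi$. The chamber contains the Euclidean momenta with non-zero frequency.
3. At large real spacelike momenta the exact correlator, including its imaginary part, is a limit of Borel sums. The limit must be taken jointly in $\chi$ and in the direction of summation.
4. For spherical and charged black holes at real $\chi^2$, a chamber exists below the photon-sphere threshold and does not exist above it.

The proofs are in the Supplementary Material.

## II. Thermal correlator and wave equation

We write the bulk metric as
$$ds^2=\frac1{u^2}\Big[r_+^2\big(-f\,dt^2+d\Sigma^2_{d-1}\big)+\frac{du^2}{f}\Big],\qquad u=\frac{r_+}{r}.\tag{1}$$
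Here $f(u)$ is a real polynomial with $f(0)=1$, $f>0$ on $[0,1)$, and a simple zero at $u=1$. The black brane has $f=1-u^d$. Spherical Schwarzschild and non-extremal Reissner–Nordström black holes are also of this form. On the unit sphere, $k^2$ stands for the eigenvalue of minus the Laplacian.

Set $\eta=\omega/r_+$, $\kappa=-i\eta$ and $c=\chi^2$. We exclude $c=1$, where the expansion degenerates. A neutral scalar with $m^2=\Delta(\Delta-d)$ obeys
$$u^{d-1}f\,\big(u^{1-d}f\phi'\big)'=\Big[\kappa^2P+\frac{m^2f}{u^2}\Big]\phi,\qquad P=1-cf.\tag{2}$$
The ingoing solution behaves as $(1-u)^{\kappa/|f'(1)|}$. Up to a constant $\mathcal N_\Delta$, the retarded correlator is the ratio of its $u^{d/2+\nu}$ and $u^{d/2-\nu}$ coefficients [6]. We write
$$G_{\rm R}=\mathcal N_\Delta\,\kappa^{2\nu}\,\big[M(\kappa,c)+C(\kappa,c)\log\kappa\big].\tag{3}$$
The polynomial $\kappa^{2\nu}C$ is the coefficient of the logarithm in the Frobenius source solution. It vanishes unless $2\nu\in\mathbb N$, and it vanishes in all cases treated in [13].

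The high-energy expansion $\widetilde M=\sum_{n\ge0}M_n(c)\kappa^{-n}$ depends only on the metric near $u=0$. We take its identification with the thermal OPE from [4,5,13]. Its coefficients are continued to complex $c$ with the principal branch of $\sqrt{1-c}$. For $\nu\notin\mathbb Z$,
$$M_0=-\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\Big(\frac{1-c}4\Big)^{\nu},\qquad H=\log\frac{\widetilde M}{M_0}=\sum_{n\ge1}H_n\eta^{-n},\tag{4}$$
and $G_{\rm R}^{\rm vac}=\mathcal N_\Delta\kappa^{2\nu}M_0$. The Borel sum at phase $\vartheta$ is
$$\mathcal S_\vartheta H=\int_0^{e^{-i\vartheta}\infty}e^{-\eta s}\,\widehat H(s)\,ds,\qquad \widehat H(s)=\sum_{n\ge1}\frac{H_ns^{n-1}}{\Gamma(n)},\tag{5}$$
and likewise for $\widetilde M$.

A series is *summable at $\vartheta$* if its Borel transform continues, with at most exponential growth, to an open sector around the ray of integration. The sum is then holomorphic and bounded at large $|\omega|$ on a sector of opening greater than $\pi$ centered on $\arg\omega=\vartheta$.

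We say that *reconstruction holds at $\vartheta$* if $\widetilde M$ is summable there and $\mathcal S_\vartheta\widetilde M=M$ at large $|\omega|$. Summation commutes with $\exp$ and $\log$, so for $C=0$ this means $G_{\rm R}/G_{\rm R}^{\rm vac}=\exp[\mathcal S_\vartheta H]$.

## III. Borel sums and Stokes jumps

Introduce the action coordinate
$$\xi(u)=\int_0^u\frac{\sqrt{P}}{f}\,du',\qquad \alpha=\frac\pi2-\vartheta.\tag{6}$$
The Stokes trajectory that leaves the boundary at phase $\vartheta$ is the image of the straight ray $\arg\xi=\alpha$. The ray is *regular* as long as it avoids the turning points $P=0$, the singularity $u=\infty$, and a return to $u=0$. By a *horizon* we mean any simple zero of $f$, real or complex.

**Theorem 1.** *Suppose the ray at phase $\vartheta$ is regular and ends on a horizon. Then $\widetilde M$ is summable at $\vartheta$. Its sum is the function $M$ computed from the Frobenius solution that decays toward that horizon, continued to the boundary along the ray.*

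Reconstruction therefore holds if the ray is *physical*. By this we mean that it ends at $u=1$ with $\sqrt P\to1$, and that its image can be deformed into the segment $(0,1)$ without crossing a singular point of (2).

Now let the ray at phase $\vartheta_*$ stop at a point $\xi_*$. Put $\mu=1/3$ if this is a simple turning point, and $\mu=0$ if it is the black brane singularity. If the neighboring rays end on horizons, their sums differ, so the series is not summable at $\vartheta_*$. For $\nu\notin\mathbb Z$ and $\arg\omega$ near $\vartheta_*$,
$$\mathcal S_{\vartheta_*^-}H-\mathcal S_{\vartheta_*^+}H=-4i\cos(\pi\mu)\sin(\pi\nu)\,e^{-2\kappa\xi_*}\,\big(1+o(1)\big).\tag{7}$$
For $\mu=1/3$ this agrees with the leading term of the jump formula in [13].

At real spacelike momenta there can be infinitely many such jumps. For the black brane with $c>1$, define
$$y(c)=\int_0^{(1-1/c)^{1/d}}\frac{\sqrt{cf-1}}{f}\,du.\tag{8}$$

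**Proposition.** *For the $d=4$ black brane with $c>1$, let $L=y+\pi/4$. For every integer $n>1+4y/\pi$, the series is not summable at $\vartheta=\pm\arctan\frac{y}{2nL}$.*

The corresponding saddle trajectories have actions $s=4nL\mp2iy$. They are not among those listed in [13], although their actions are combinations of the listed ones, as anticipated there. The real-frequency direction is thus an accumulation point of Stokes rays.

## IV. Borel reconstruction at general momentum

For the black brane set $p=2\pi/d=\beta r_+/2$. For ${\rm Im}\,c\ge0$ define
$$\zeta(c)=\frac{b_d}{2}\,e^{i\pi/d}\int_c^1x^{-1/d}(1-x)^{1/d-1/2}\,dx,\qquad b_d=\frac{\sqrt\pi\,\Gamma(1+1/d)}{\Gamma(1/2+1/d)},\tag{9}$$
with the path in the upper half-plane. The timelike Borel singularity of [13] is $s=-2i\zeta$. The walls of the chamber are
$$\vartheta_-=\frac\pi2-\arg\zeta,\qquad \vartheta_+=\frac\pi2-\max\big\{\arg\zeta-p,\ \arg(\zeta-ip)\big\}.\tag{10}$$
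For ${\rm Im}\,c<0$ we put $\vartheta_\pm(c)=\pi-\vartheta_\mp(\bar c)$.

**Theorem 2.** *Consider the black brane with $d\ge3$, $\nu>0$ and complex $c\ne1$, and let $0\le\vartheta\le\pi$. Then*
$$\boxed{\ \text{reconstruction holds at }\vartheta\iff c\notin(1,\infty)\ \text{ and }\ \vartheta_-(c)<\vartheta<\vartheta_+(c).\ }\tag{11}$$
*The interval is non-empty for every $c\notin[1,\infty)$.*

For $0\le c<1$ we have $\arg\zeta=\pi/d$, and (11) reduces to the wedge of [13]. For $c<0$ we have ${\rm Im}\,\zeta=\pi/d$, and the chamber is
$$\Big|\vartheta-\frac\pi2\Big|<\arctan\frac{\pi}{d\,{\rm Re}\,\zeta}.$$
Euclidean momenta lie at its center.

The BTZ correlator gives an independent check. It is proportional to $\prod_\pm\Gamma(\frac\Delta2+\kappa_\pm)/\Gamma(1-\frac\Delta2+\kappa_\pm)$, with $\kappa_\pm=\kappa(1\pm\chi)/2$ [6]. Stirling's series sums to the Gamma function when ${\rm Re}\,\kappa_\pm>0$. Setting $d=2$ in (9) gives $\zeta=\frac{i\pi}2(1-\chi)$, and (10) becomes exactly these two inequalities.

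Near the spacelike axis, at $c=c_0-i\epsilon$ with $c_0>1$, the chamber shrinks to
$$\frac{\epsilon\,y'}{y+p}+O(\epsilon^2)<\vartheta<\frac{\epsilon\,y'}{y}+O(\epsilon^2),\tag{12}$$
where $y$ and $y'=dy/dc$ are evaluated at $c_0$. The Laplace contour is pinched between the actions $s=2y$ and $s=2y+\beta r_+$. Its domain of convergence survives the pinch.

**Theorem 3.** *For the black brane and each $c_0>1$ there is a constant $\sigma_0$ with the following property. For all small $\epsilon>0$ and any $\vartheta_\epsilon$ in the chamber of $c_0-i\epsilon$, the Laplace integral converges for ${\rm Re}(\eta e^{-i\vartheta_\epsilon})>\sigma_0$. For real $\omega>\sigma_0r_+$ these Borel sums tend to $M(\kappa,c_0)$. When $C=0$, this reads*
$$\boxed{\ \frac{G_{\rm R}}{G_{\rm R}^{\rm vac}}\bigg|_{k^2=c_0\omega^2}=\lim_{\epsilon\to0^+}\exp\big[\mathcal S_{\vartheta_\epsilon}H(\eta,c_0-i\epsilon)\big].\ }\tag{13}$$

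One may take $\vartheta_\epsilon=\epsilon y'/(y+p/2)$. The OPE alone thus gives the spacelike spectral function, although that function vanishes to all orders in $1/\omega$.

For a general black hole let $c_*=1/\max_{[0,1]}f$. In the neutral spherical case this is the value $(\chi_{\rm c}^{\min})^2$ of [13], set by the photon sphere.

**Theorem 4.** *Let $f$ be as in (1), and let $c\ne1$ be real.*

*(a) If $c<c_*$, reconstruction holds for $|\vartheta-\pi/2|<\alpha_*$. Here $\alpha_*>0$ is the smallest $|\alpha|$ at which the ray fails to be regular, or $\pi/2$ if that is smaller.*

*(b) If $c>c_*$, reconstruction fails for every $\vartheta\in[0,\pi]$.*

## V. Discussion and outlook

For the black brane, the only momenta without a reconstruction chamber at fixed finite $\chi$ are those with $\chi^2\in[1,\infty)$. The spacelike ones among them are reached as boundary values. Since the sums in (13) use only OPE coefficients, no quantum period has to be supplied separately.

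We have not determined the chamber of spherical black holes at non-real $\chi^2$, or the behavior at their threshold $c=c_*$. Theorem 1 reduces the existence of a chamber to a question about straight lines on a flat surface, but that surface has more cone points than in the planar case. It would also be interesting to derive the prescription (12) within the CFT.

---

# Supplementary Material

## S1. WKB solutions: definitions and estimates

With $\psi=g\phi$ and $g=u^{(1-d)/2}P^{1/4}$, equation (2) becomes
$$\psi_{\xi\xi}=(\kappa^2+V)\psi,\qquad V=\frac{m^2f}{u^2P}+\frac{g_{\xi\xi}}g.\tag{S1}$$
The potential is rational in $u$ and vanishes at horizons. It therefore decays exponentially along a ray that ends on one. Near the boundary, a simple turning point, or the black brane singularity,
$$V=\frac{\mu^2-\frac14+o(1)}{(\xi-\xi_*)^2},\qquad\mu=\nu,\ \tfrac13,\ 0\ \text{ respectively}.\tag{S2}$$
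In the last two cases this holds because $g\propto(\xi-\xi_*)^{1/2-\mu}$ and the mass term is subleading.

Put $x=\kappa\xi$ and $U=V/\kappa^2$. A path is *progressive* if ${\rm Re}\,x$ does not decrease along it. Consider the solution with $\psi=-\psi_x=e^{-x}$ at the endpoint $x_1$ of such a path, imposed asymptotically if $x_1=\infty$. It satisfies
$$e^x\psi(x)=1+\frac12\int_x^{x_1}\big(1-e^{2(x-x')}\big)\,U(x')\,e^{x'}\psi(x')\,dx'.\tag{S3}$$
Iteration gives the standard bounds [14]
$$|e^x\psi-1|,\ \ |e^x\psi_x+1|\ \le\ \exp\Big(\int_x^{x_1}|U|\,|dx'|\Big)-1.\tag{S4}$$

Suppose the path is straight, starts at one of the points (S2), and has $V=O(|\xi-\xi_*|^{-2})$ throughout. In the variable $z=\kappa(\xi-\xi_*)$, the function $U$ tends to $(\mu^2-\frac14)/z^2$ and is dominated by a multiple of $|z|^{-2}$. Dominated convergence in (S3) then gives
$$e^{\kappa\xi_*}\psi\longrightarrow\mathcal K_\mu(z)\equiv\sqrt{2z/\pi}\,K_\mu(z)\qquad(\kappa\to\infty).\tag{S5}$$
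By continuous dependence on the equation, this holds locally uniformly on the Riemann surface of $\log z$. We also use
$$\mathcal K_\mu(ze^{i\pi})-\mathcal K_\mu(ze^{-i\pi})=2i\cos(\pi\mu)\,\mathcal K_\mu(z),\tag{S6}$$
and $\mathcal K_\mu(z)=e^{-z}(1+O(1/z))$ for $|\arg z|\le\pi$.

In the variable $v=\kappa u$, equation (2) is holomorphic in $1/\kappa$ and has exponents $d/2\pm\nu$ at $v=0$. Its Frobenius solutions
$$\Phi_{\rm res}=v^{d/2+\nu}(1+\dots),\qquad \Phi_{\rm src}=v^{d/2-\nu}(1+\dots)+C\,\Phi_{\rm res}\log v$$
are therefore holomorphic in $1/\kappa$ near zero. At resonance we omit $v^{d/2+\nu}$ from the first series of $\Phi_{\rm src}$. Other choices change $G_{\rm R}$ by contact terms. The branch of $v$ is fixed by taking $\arg x$ near zero.

The functions $\varphi_{\rm src/res}=v^{(1-d)/2}P^{1/4}\Phi_{\rm src/res}$ solve (S1). Their Wronskian in $x$ is $W[\varphi_{\rm src},\varphi_{\rm res}]=2\nu$.

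Let $\ell$ be a regular ray of direction $\alpha$, either finite or ending on a horizon. For ${\rm Re}(\kappa e^{i\alpha})>0$, let $\psi_\ell$ be the solution (S3) along it, and write
$$\psi_\ell=A_\ell\,\varphi_{\rm src}+B_\ell\,\varphi_{\rm res},\qquad M_\ell=B_\ell/A_\ell.$$
By (S5), $B_\ell$ has a finite limit as $\kappa\to\infty$, and
$$A_\ell\to A_0=\sqrt{2/\pi}\;2^{\nu-1}\,\Gamma(\nu)\,(1-c)^{-\nu/2}\ne0.$$
So $M_\ell$ is holomorphic and bounded at large $|\kappa|$ on closed subsectors of its half-plane. For two rays,
$$M_\ell-M_{\ell'}=\frac{W[\psi_{\ell'},\psi_\ell]}{2\nu A_\ell A_{\ell'}}.\tag{S7}$$
If $\ell$ is physical, $\psi_\ell$ is the ingoing solution. Converting $v$ back to $u$ gives (3), with $M=M_\ell$.

## S2. Borel summability and jumps

General summability results for WKB solutions can be found in [17]. We give a direct argument for the boundary ratio, based on two classical theorems [15,16].

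- *Ramis–Sibuya.* Let finitely many open sectors cover a punctured neighborhood of $\kappa=\infty$. Suppose bounded holomorphic functions on them differ by $O(e^{-b|\kappa|})$ on overlaps, with $b>0$. Then they have a common Gevrey-1 expansion, meaning that the remainder after $N$ terms is at most $K^{N+1}N!\,|\kappa|^{-N}$ on closed subsectors.
- *Watson.* A function with a Gevrey-1 expansion on a sector of opening greater than $\pi$ is the Borel sum of that expansion in the bisecting direction.

**Proof of Theorem 1.** Choose $\rho>0$ so that all rays are regular in $|\xi|\le\rho$. Take two rays of length at least $\rho$, and let $\cos(\arg\kappa+\alpha)\ge\delta>0$ for both.

The segment from $\xi_0=\frac12\rho\delta\,\bar\kappa/|\kappa|$ to $\rho e^{i\alpha}$ is progressive and stays away from the origin. By (S4), both solutions and their $x$-derivatives are $O(e^{-\kappa\xi_0})$ at $\xi_0$. Hence (S7) gives
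$$M_\ell-M_{\ell'}=O(e^{-\rho\delta|\kappa|}).$$

Apply the Ramis–Sibuya theorem to finitely many rays of length $\rho$. All the functions $M_\ell$ then share one Gevrey-1 expansion $\widetilde M$, which depends only on the metric near the boundary. The construction is holomorphic and locally uniform in $c$, so the coefficients are holomorphic in $c$.

Now let the ray end on a horizon $h$. Near $h$, the coordinate $u$ is a holomorphic function of $e^{\pm f'(h)\xi}$ on a half-plane, and the ray enters this half-plane transversally. Rays with nearby directions are thus also regular and end on $h$. They select the same Frobenius solution, so their functions $M_\ell$ continue one another. Together they cover a sector of opening greater than $\pi$ centered on $\arg\kappa=-\alpha$. Watson's theorem completes the proof. ∎

**The jump.** Let the ray $\alpha_*$ stop at $\xi_*$, with $\mu=1/3$ or $0$. Choose $0<\delta\ll\delta'\ll1$. Let $\ell_\pm$ be regular rays of directions $\alpha_*\pm\delta$ and length at least $(1+\delta')|\xi_*|$. We claim that, for $|\arg(\kappa\xi_*)|\le\pi/4$,
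$$M_{\ell_+}-M_{\ell_-}=\frac{2i\cos\pi\mu+o(1)}{\nu A_0^2}\,e^{-2\kappa\xi_*}.\tag{S8}$$

We may truncate each ray at length $(1+\delta')|\xi_*|$. Evaluating (S7) at the truncation point shows that the error is $o(e^{-2\kappa\xi_*})$.

The segments from $\xi_*$ to the two endpoints are progressive, and they lie on sheets that differ by $2\pi$ in $\arg z$. By (S5),
$$e^{\kappa\xi_*}\psi_{\ell_+}\to\mathcal K_\mu(z),\qquad e^{\kappa\xi_*}\psi_{\ell_-}\to\mathcal K_\mu(ze^{-2\pi i}).$$
Equation (S6) gives $W[\mathcal K_\mu(ze^{-2\pi i}),\mathcal K_\mu(z)]=4i\cos\pi\mu$, and (S7) yields (S8). Since $2\nu A_0^2M_0=-1/\sin\pi\nu$, this also proves (7).

## S3. Stokes geometry of the black brane

We construct the flat surface with metric $|d\xi|$ from polygons, in the spirit of [18]. By conjugation we may assume ${\rm Im}\,c\ge0$.

**The period.** For $0<c<1$ there is a turning point at $t=e^{i\pi/d}(1/c-1)^{1/d}$. Using $\partial_c(\sqrt P/f)=-1/(2\sqrt P)$ and $P(t)=0$, we find
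$$\frac{d\,\xi(t)}{dc}=-\frac{b_d\,t}{2\sqrt{1-c}}.$$
Also $\xi(t)\to0$ as $c\to1$. Hence $\xi(t)=\zeta(c)$.

Formula (9) is a Schwarz–Christoffel map. It sends the closed upper half-plane homeomorphically onto
$$\mathcal T=\big\{-\tfrac\pi2\le\arg\zeta\le\tfrac p2,\ \ {\rm Im}\,\zeta\le\tfrac p2\big\}.\tag{S9}$$
The corners are $\zeta(1)=0$ and $\zeta(0)=\frac p2(\cot\frac p2+i)$. For $c>1$ we have $\zeta=-iy$. For all other $c\neq1$ we have ${\rm Re}\,\zeta>0$, so the interval in (11) is non-empty.

**The surface.** For $\zeta\in\mathcal T\setminus\{0\}$ put $\zeta'=e^{-ip}\zeta$ and $\zeta_n=\zeta-inp$. Then ${\rm Re}\,\zeta'\le{\rm Re}\,\zeta$. Join the following four pieces along their common edges.

- The triangle $T_0=(0,\zeta',\zeta)$, with its two sides at $0$ glued together.
- The triangle $T_1=(\zeta',\zeta_1,\zeta)$. It is flat when $\arg\zeta=p/2$.
- An isosceles triangle $T_\infty$ with base $[\zeta',\zeta_1]$ and apex angle $\pi-p$, with its two legs glued together.
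- The half-strip $[\zeta_1,\zeta]+\mathbb R_+$, with its two sides glued together.

The result is a sphere with one cylindrical end and three cone points. The cone angles are $p$ at the origin, $\pi-p$ at the apex of $T_\infty$, and $3\pi$ at the point $\zeta\equiv\zeta'\equiv\zeta_1$.

Uniformize this sphere by a coordinate $w$. Place the origin at $w=0$, the end at $w=1$ and the apex at $w=\infty$. Call the remaining cone point $w_t$.

The gluing maps are affine, so $\xi_{ww}/\xi_w$ is a rational function. It has simple poles at $0$, $w_t$ and $1$, with residues $1/d-1$, $1/2$ and $-1$. The circumference $p$ fixes the normalization:
$$d\xi=\frac{w^{1/d-1}}{d\,(1-w)}\sqrt{\frac{w-w_t}{1-w_t}}\;dw,\tag{S10}$$
where both roots tend to $1$ at the end of the strip. This is (6), with $u=w^{1/d}$ and parameter $\tilde c=1/(1-w_t)$.

For $\zeta=\zeta(0)$ the triangle $T_\infty$ is absent. The same argument applies with the remaining vertex at $w=\infty$, and it gives $\tilde c=0$.

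**Identifying the parameter.** Nearby surfaces are related by quasiconformal maps with dilatation close to one. (When $T_1$ is flat, merge it with part of the strip before triangulating.) So $\tilde c$ and $u(\xi)$ depend continuously on $\zeta$ away from the corners.

If $\arg\zeta=p/2$, the surface is symmetric under $\xi\to\bar\xi$. The positive $\xi$-axis then maps to $0<w<1$, and the edge $[0,\zeta]$ maps to the negative $w$-axis. Thus $0<\tilde c<1$ and $\zeta=\zeta(\tilde c)$.

Along any path in $\mathcal T$ that starts on this segment and avoids the corners, $\zeta$ remains the integral of $d\xi$ over a continuously deformed contour. It is therefore the analytic continuation of (9), evaluated at $\tilde c$. Since $d\zeta/dc\ne0$, uniqueness of path lifting shows that $\tilde c$ is the preimage of $\zeta$ under (9).

**The rays.** Let ${\rm Re}\,\zeta>0$, and set $\alpha_+=\arg\zeta$ and $\alpha_-=\max\{\arg\zeta-p,\ \arg\zeta_1\}$.

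A ray with $\alpha_-<\alpha<\alpha_+$ leaves $T_0$ through the open edge $(\zeta',\zeta)$. It then leaves $T_1$ through the open edge $(\zeta_1,\zeta)$. Since $\cos\alpha>0$, it runs down the cylinder to $u=1$, with $\sqrt P\to1$.

For $c\neq0$ these rays form a connected family that contains the real segment $(0,1)$. The singular points of (2) do not move with $c$, so every ray in the family is physical. For $c=0$ the same holds by varying $\alpha$ alone. Theorem 1 now proves the "if" part of Theorem 2.

The two wall rays stop at $\zeta$, and at $\zeta'$ or $\zeta_1$. These are simple turning points, or the singularity when $c=0$.

## S4. Reconstruction chamber: necessity and general black holes

**Failure at and beyond the walls.** Let $c\notin[1,\infty)$, and suppose that reconstruction holds for some $\alpha\in[\alpha_+,\pi/2]$. Write $\theta=\arg\kappa+\alpha_+$.

The sector of this Borel sum overlaps the sectors obtained from the chamber. Hence $M$ is holomorphic and bounded at large $|\kappa|$ for
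$$-\tfrac\pi2-\theta_1\le\theta\le\tfrac\pi4,\tag{S11}$$
with some small $\theta_1>0$.

Apply (S8) at the wall $\alpha_+$, with $\ell_-$ a physical ray and $\ell_+$ a finite ray. After decreasing $\theta_1$, the function $M_{\ell_+}$ is also bounded on (S11). Consider
$$E(\kappa)=e^{2\kappa\xi_*}\,(M_{\ell_+}-M).$$
It has exponential type on this sector. It is bounded on the edge $\theta=\pi/4$ by (S8), and it decays exponentially on the other edge.

For small $b>0$, the product $E\exp\!\big(b\kappa e^{i(\alpha_++\pi/4)}\big)$ is therefore bounded on both edges. The opening is less than $\pi$, so the Phragmén–Lindelöf principle bounds it throughout the sector. Then $E\to0$ along $\theta=0$, which contradicts (S8).

The wall $\alpha_-$ is treated by the reflected argument. The case $c>1$ follows from Theorem 4(b), since $c_*=1$ for the black brane. This completes the proof of Theorem 2. ∎

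**Proof of Theorem 4.** (a) If $c<c_*$, then $P>0$ on $[0,1]$. The ray $\alpha=0$ is the real segment, so it is physical. Nearby rays are regular, which gives $\alpha_*>0$.

The function $u(\xi)$ is holomorphic on the sector $|\arg\xi|<\alpha_*$. For large ${\rm Re}\,\xi$ it agrees, by analytic continuation from the real axis, with the horizon expansion in $e^{f'(1)\xi}$. All rays in the sector are therefore physical, and Theorem 1 applies.

(b) If $c>c_*$, then $P<0$ on a subinterval of $(0,1)$. For $\kappa>0$ the ingoing solution is real. By Sturm comparison, its number of zeros in $(0,1)$ tends to infinity with $\kappa$.

These zeros are simple, and they cannot enter through $u=1$. They can enter through $u=0$ only when the source coefficient vanishes. So $G_{\rm R}$ has poles at arbitrarily large $\kappa>0$. But a Borel sum at any $\vartheta\in[0,\pi]$ is bounded for large $\kappa>0$. ∎

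## S5. Spacelike momenta

**Proof of Theorem 3.** By conjugation we work at $c=c_0+i\epsilon$. There $\zeta=-iy+\epsilon y'+O(\epsilon^2)$, and the conjugate chamber is (12). Put $\sigma={\rm Re}(\kappa e^{i\alpha})$. The main step is to show that
$$M-M_0\to0\quad\text{as }\epsilon\to0\text{ and }\sigma\to\infty,\tag{S12}$$
uniformly in ${\rm Im}(\kappa e^{i\alpha})$ and in the choice of $\alpha$ within the chamber.

The reflection ratio $R=(\psi_x+\psi)/(\psi_x-\psi)$ obeys $R_x=2R-\frac12U(1-R)^2$. Equivalently,
$$R(x)=e^{2(x-x_1)}R(x_1)+\frac12\int_x^{x_1}e^{2(x-x')}\,U\,(1-R)^2\,dx'.\tag{S13}$$
Suppose $|R(x_1)|\le R_0$ on a progressive path, and $\int|U||dx|$ is small in terms of $R_0$. Then $|R|\le R_0+1$ on the path, and the last term of (S13) is $O(\int|U||dx|)$.

By Sec. S3, for small $\epsilon$ the ray runs close to the edge $[0,\zeta]$, then along the rim of the cylinder, and finally into the cylinder. The only singular points it approaches are $0$ and the turning points $\zeta_n$ with $n\ge0$.

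Cut the ray at points $\xi_n$ with ${\rm Im}\,\xi_n={\rm Im}\,\zeta_n+\lambda$, where $\lambda=\frac12\min(y,p)$. On the piece $[\xi_n,\xi_{n+1}]$ we have $V=O(|\xi-\zeta_n|^{-2})$, and (S2) holds near $\zeta_n$. Both statements are uniform in $n$ and $\epsilon$, by compactness and by periodicity in the cylinder.

We claim that $|R(\xi_{n+1})|\le\frac12$ implies $R(\xi_n)\to0$, uniformly in $n$, in the limit (S12). It suffices to check this along subsequences. Put $z=\kappa(\xi-\zeta_n)$, and let $z_*$ be the point of the piece closest to $z=0$.

*Case 1: $|z_*|\to\infty$.* Then $\int|U||dz|=O(1/|z_*|)$. The boundary term in (S13) is $O(e^{-2\sigma p})$. So $R(\xi_n)\to0$.

*Case 2: $z_*$ stays bounded.* We may assume that $z_*$ and the direction $\arg(\kappa e^{i\alpha})\in[-\pi/2,\pi/2]$ converge, and that the piece passes $z=0$ on a fixed side.

On the outgoing part $|z|\ge Y$, with $Y$ large, $R$ is bounded. The boundary term in (S13) tends to zero at each fixed $z$. The limiting equation has a unique bounded solution, namely the reflection ratio of $\mathcal K_{1/3}$. So $\psi$ converges, up to normalization, to $\mathcal K_{1/3}$ on compact subsets of the Riemann surface of $\log z$.

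On the incoming half-line, ${\rm Re}\,z$ is bounded above and $|\arg z|\le\frac{3\pi}2+o(1)$. There (S6) gives
$$\mathcal K_{1/3}(z)=e^{-z}\big(1+O(1/z)\big)+\gamma\,e^{z}\big(1+O(1/z)\big),\qquad\gamma\in\{0,\pm i\}.$$
Its reflection ratio is thus bounded at large $|z|$, by a constant independent of $Y$.

Apply (S13) between $\xi_n$ and the incoming point with $|z|=Y$. The boundary term is $O(e^{-\sigma\lambda})$, so $\limsup|R(\xi_n)|=O(1/Y)$. Letting $Y\to\infty$ proves the claim.

Since $R\to0$ at the horizon, downward induction on $n$ gives $|R(\xi_0)|\le\frac12$. On the remaining piece $[0,\xi_0]$ we repeat the argument for the outgoing part, now with $\mu=\nu$. It shows that $\psi$ converges, up to normalization, to $\mathcal K_\nu(x)$. This proves (S12).

Hence there is a $\sigma_0$, independent of small $\epsilon$, such that $M$ is holomorphic and close to $M_0$ on the half-plane $\sigma\ge\sigma_0$. When $M_0\ne0$, the function $\log(M/M_0)$ is also holomorphic there.

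For fixed $\epsilon$, Theorem 1 gives the asymptotic expansion uniformly on this closed half-plane. The Borel transform is then the Bromwich integral along $\sigma=\sigma_0$, so it is $O(e^{\sigma_0|s|})$ on the ray. The Laplace integral therefore converges to the exact function for $\sigma>\sigma_0$.

Finally, return to $c_0-i\epsilon$ and fix a real $\eta>\sigma_0$. For small $\epsilon$ it lies in this half-plane. The source and response coefficients are entire in $c$ and do not vanish together. Since $M$ stays bounded as $\epsilon\to0$, it tends to $M(\kappa,c_0)$. ∎

**Proof of the Proposition.** Use the coordinate
$$\tilde\xi=\int_0^u\frac{\sqrt{c-1-cu'^4}}{1-u'^4}\,du',$$
which equals $s/2$. By reflection symmetry it suffices to treat rays of positive slope.

Following the two axes shows that the quadrant $0<\arg u<\pi/2$ maps conformally onto the square $[0,L]^2$ with two half-strips attached. These are $[y,L]\times(-\infty,0]$ and $(-\infty,0]\times[y,L]$, and each is half of a horizon cylinder. The turning points lie at $y$ and $iy$, and the singularity lies at $L(1+i)$.

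Reflect repeatedly in the vertical sides. A ray of slope $y/X$ is regular until it reaches the height $y$. If $X=2nL$, it stops at the turning point $2nL+iy$.

If $2nL<X<2(n+1)L$, it meets the line ${\rm Re}\,\tilde\xi=2(n+1)L$ at a height between $y$ and $y(n+1)/n$. For $n>4y/\pi$ this height is less than $L$. The ray then enters a half-strip and ends on a horizon.

So for $n>1+4y/\pi$, the rays on both sides of the slope $y/(2nL)$ end on horizons. By Theorem 1 and (S8), their Borel sums differ. ∎
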